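# Homotopy types and weight filtrations of compact real algebraic sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the homotopy types of compact real algebraic sets, together with their weight filtrations. A finite connected complex is homotopy equivalent to a compact real algebraic set of dimension $n$ if and only if it is homotopy equivalent to a finite $n$-complex and its $n$-th homology with $\mathbb Z_2$-coefficients is nonzero. The weight filtrations of these algebraic sets are exactly the filtrations coming from Mayer–Vietoris spectral sequences whose lowest term is nonzero in degree $n$.

We deduce that, after suspension, Steenrod squares and the fundamental class impose the only constraints on a real weight filtration, whereas Massey products give further constraints before suspension. We also show that every finite Poincaré complex of dimension at least three has the homotopy type of a compact real algebraic set.

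## 1. Introduction

In [To], Totaro introduced a weight filtration on the mod 2 cohomology of real algebraic varieties. McCrory and Parusiński [MP1] realized its homological version by a geometric filtration of semialgebraic chains. Limoges and Priziac [LP] then proved that it is compatible with cross, cup and cap products, and that it must be pure if the variety satisfies Poincaré duality. These results give necessary conditions on a weight filtration. They leave open which filtrations occur, and on which spaces. Totaro suggested that real varieties might carry little cohomological structure beyond the weight spectral sequence and an action of the Steenrod algebra.

Which spaces are real algebraic is an older question, usually studied up to homeomorphism. Closed smooth manifolds are algebraic by the Nash–Tognoli theorem, and closed PL manifolds by a theorem of Akbulut and King [AK1]. Sullivan [Su] found the first local obstruction, and Akbulut and King [AK2] gave a characterization up to dimension three. In dimension four, McCrory and Parusiński [MP2] found an enormous family of independent local obstructions. Globally, a compact algebraic set of dimension $n$ has a nonzero fundamental class in $H_n(\,\cdot\,;\mathbb Z_2)$, by Borel and Haefliger [BH]. Over $\mathbb C$, Kollár [Ko] realized prescribed dual complexes, which govern the part of weight zero.

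In this paper we solve both realization problems up to homotopy, in every dimension and for every fundamental group. We prove that *the fundamental class is the only homotopical obstruction to being a compact real algebraic set* (Corollary 4.2). We also prove that *real weight filtrations are exactly the Mayer–Vietoris filtrations having a nonzero pure class of top degree* (Theorem 4.1). Any such class can be made the fundamental class. We know of no earlier treatment of these two questions.

In section 3 we construct an explicit algebraic set of large dimension which has the required homotopy type and weights in a range of degrees. Its weights are computed with the Künneth theorem of [LP]. An algebraic $n$-skeleton of this set has superfluous $n$-cells, and deleting them would destroy algebraicity. The main work, in section 4, is to take many copies of a resolution of the skeleton and merge their cells, by algebraic surgeries, into exactly the cells that are needed. Section 5 contains the applications to cohomology operations and Poincaré duality.

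## 2. Framework

This section collects the properties of weights that we use, and three constructions of algebraic sets. Algebraic sets and regular maps are those of [BCR]. Homology has coefficients in $\mathbb Z_2$ unless otherwise indicated. A map is *$k$-connected* if it is bijective on $\pi_j$ for $j<k$ and surjective on $\pi_k$.

### 2.1. The geometric filtration

Let $C_*(X)$ be the complex of semialgebraic chains with closed supports of a Zariski locally closed set $X$. The geometric filtration is a filtration by subcomplexes with
$$0=\mathcal G_{-k-1}C_k(X)\subset \mathcal G_{-k}C_k(X)\subset\dots\subset\mathcal G_0C_k(X)=C_k(X).$$
It induces the weight filtration $\mathcal W$. For compact $X$ we reindex the latter by
$$F_pH_k(X):=\mathcal W_{p-k}H_k(X),\qquad 0=F_{-1}\subset F_0\subset\dots\subset F_k=H_k(X).$$
The classes in $F_0$ are called *pure*. We also put
$$E_{j,q}(X):=H_{j+q}\big(\mathcal G_{-q}C_*(X)/\mathcal G_{-q-1}C_*(X)\big).$$
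The first three properties below are in [MP1, §§2–3], and the fourth is in [LP, §5.2].

* **(G1)** Proper regular maps preserve $\mathcal G$. If $Z\subset X$ is Zariski closed, the sequence $0\to\mathcal G_pC_*(Z)\to\mathcal G_pC_*(X)\to\mathcal G_pC_*(X\setminus Z)\to0$ is exact.
* **(G2)** If a proper regular map $\pi:Y\to X$ is an isomorphism over $X\setminus Z$, the sequence $0\to\mathcal G_pC_*(\pi^{-1}Z)\to\mathcal G_pC_*(Z)\oplus\mathcal G_pC_*(Y)\to\mathcal G_pC_*(X)\to0$ is exact.
* **(G3)** If $Y$ is compact and nonsingular, $H_k(\mathcal G_{-q}C_*(Y))$ is zero for $k<q$ and maps isomorphically onto $H_k(Y)$ for $k\ge q$.
* **(G4)** There is a bigraded isomorphism $E(X\times Y)\cong E(X)\otimes E(Y)$.

**Lemma 2.1.** *Let $Y$ be compact and nonsingular, and let $q\le k$. If $y\in C_k(Y)$ and $\partial y\in\mathcal G_{-q}$, then $y$ differs by a boundary from a chain in $\mathcal G_{-q}C_k(Y)$.*

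*Proof.* By (G3), $H_k(C_*(Y)/\mathcal G_{-q}C_*(Y))=0$. ∎

### 2.2. Algebraic skeleta

The next lemma is a consequence of cylindrical decomposition. For the regularity of the cells, compare [SS].

**Lemma 2.2.** *A compact algebraic set $V\subset\mathbb R^m$ has a finite regular CW structure with semialgebraic cells and algebraic skeleta. Finitely many given semialgebraic subsets can be made unions of cells.*

*Proof.* After a linear change of coordinates, the polynomials defining all these sets belong to a stratifying family [BCR, §9.1]. This gives decompositions of $\mathbb R,\dots,\mathbb R^m$ in which the closure of each cell is a union of cells. A cell of $\mathbb R^i$ is a graph or a band over a cell of $\mathbb R^{i-1}$, defined by root functions that extend continuously to the closure of the base.

The graphs are the cells on which a nonzero polynomial of level $i$ vanishes. Let $f_i$ be the product of these polynomials. The $k$-skeleton is the subset of $V$ where at least $m-k$ of the $f_i$ vanish, so it is algebraic.

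We check by induction that a bounded cell is the interior of a closed ball, namely its closure. This is clear for graphs. A closed band over the unit ball is homeomorphic to $\{0\le t\le h(x)\}$, where $h$ is continuous and its zero set $\Phi$ lies in the unit sphere. By rescaling $t$ we may replace $h$ by the concave function $\min(1,\min_{y\in\Phi}(1-\langle x,y\rangle))$, which has the same zeros. The band then becomes a convex body. ∎

### 2.3. Gluing and surgery

**Lemma 2.3** ([AK2, Proposition 2.6.1]). *Let $Y$ and $Z$ be compact algebraic sets, $D\subset Y$ an algebraic subset and $f:D\to Z$ a regular map. The adjunction space $Z\cup_fY$ is an algebraic set $X$ containing $Z$ as an algebraic subset. The map $Y\to X$ is regular and restricts to a biregular map $Y\setminus D\to X\setminus Z$.*

We also need a case of the relative Nash–Tognoli theorem of [AK2, §2.8]. We recall the argument, since the subset to be preserved is singular.

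**Lemma 2.4.** *Let $Y$ be a compact nonsingular algebraic set, $D\subset Y$ an algebraic subset, and $Y_1$ a smooth manifold obtained by surgeries in $Y\setminus D$. There is a diffeomorphism from $Y_1$ to a nonsingular algebraic set which maps $D$ biregularly onto an algebraic subset.*

*Proof.* The double of the trace of the surgeries is a closed manifold $W$, in which $Y\sqcup Y_1$ is the regular zero set of a smooth function $h$. Put $L=Y\sqcup D\subset W$. Near $L$, we identify $W$ with the algebraic set $W_0=(Y\sqcup Y)\times S^1$, and $h$ with a regular function. Embed $W$ smoothly and $W_0$ biregularly in a large sphere $S^m$, so that they coincide near $L$.

Let $\kappa:T\to W$ be a compact tubular neighbourhood. Let $\Pi_0(x)$ be the orthogonal projection onto the normal space of $W$ in $S^m$ at $\kappa(x)$, and put $v(x)=\Pi_0(x)x$. A smooth function vanishing on $W_0$ near $L$ lies in $I(L)\cdot C^\infty$. Hence we can approximate $\Pi_0,v,h\kappa$ in the $C^\infty$ topology by regular maps $\Pi_1,v_1,h_1$ on $S^m$ having the same values on $L$, with $\Pi_1$ symmetric.

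View the Grassmannian $\mathrm{Gr}$ as a set of orthogonal projections, and put
$$W'=\{(x,\Pi)\in S^m\times\mathrm{Gr}\;:\;\Pi\,\Pi_1(x)=\Pi_1(x)\Pi,\ \ \Pi v_1(x)=0\}.$$
Near the graph of $\Pi_0$, the first equation is nondegenerate in $\Pi$ and determines it as a spectral projection of $\Pi_1(x)$. The second is then a small perturbation of the transverse equation $v=0$. So $W'$ has an open and closed nonsingular part $W''$, mapped diffeomorphically onto $W$ by $\kappa$. It contains a biregular copy $L'$ of $L$.

Add to $h_1$ a polynomial vanishing on $L'$, chosen so that the sum is close to $h\kappa$ near $W''$ and close to $1$ on $W'\setminus W''$. The zero set of the sum in $W'$ is nonsingular. It consists of the copy of $Y$ and a small perturbation of $Y_1$ containing the copy of $D$. Removing $Y$ leaves an algebraic set, by [BCR, 3.3.17]. ∎

## 3. Mayer–Vietoris filtrations

We define a purely topological class of filtrations and check that it contains the weight filtrations. We then realize each of its members in a range of degrees.

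### 3.1. Definition

Let $P$ be a compact polyhedron covered by subpolyhedra $P_0,\dots,P_N$. For nonempty $S\subset\{0,\dots,N\}$, put $P_S=\bigcap_{i\in S}P_i$ and let $\Delta_S$ be the corresponding face of the simplex $\Delta^N$. Set
$$\widehat P_p=\bigcup_{|S|\le p+1}P_S\times\Delta_S,\qquad\widehat P=\widehat P_N.$$
The projection $\widehat P\to P$ is a homotopy equivalence. The subspaces $\widehat P_p$ define the Mayer–Vietoris spectral sequence of the cover.

**Definition 3.1.** A filtration $F$ of the homology of a finite complex $K$ is a *Mayer–Vietoris filtration* if there are such a covered polyhedron $P$ and a homotopy equivalence $P\to K$ with
$$F_pH_*(K)=\operatorname{im}\big[H_*(\widehat P_p)\to H_*(K)\big]\quad\text{for all }p.$$

**Proposition 3.2.** *The weight filtration of a compact algebraic set $X$ is a Mayer–Vietoris filtration.*

*Proof.* Take a cubical hyperresolution $(X_S)$ built by iterating resolution squares [GNPP]. Let $P=\coprod X_S\times\Delta_S/\!\sim$ be the realization of its real points, a compact semialgebraic space. On real points each resolution square is a homotopy pushout, so $P\to X$ is a homotopy equivalence. By [MP1, §1], the weight filtration is induced by the preimages of the skeleta under the projection $\lambda:P\to\Delta^N$.

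Put $P_i=\{\lambda_i=\max_j\lambda_j\}$. The natural maps $P_S\to X_S$ form a morphism of diagrams. They are homotopy equivalences, as one sees by moving $\lambda$ linearly to the barycentre of $\Delta_S$. Hence the two diagrams induce the same filtration. ∎

### 3.2. Realization in a range of degrees

**Proposition 3.3.** *Let $F$ be a Mayer–Vietoris filtration on a finite connected complex $K$, and let $0\ne\zeta\in F_0H_n(K)$. There are a compact algebraic set $V$, of local dimension at least $n$ everywhere, and an $(n+1)$-connected map $V\to K$ such that:*

1. *$F_pH_k(V)$ is mapped isomorphically onto $F_pH_k(K)$ for all $p$ and all $k\le n$;*
2. *$\zeta$ is the image of the fundamental class of an $n$-dimensional algebraic subset $M\subset V$.*

*Proof.* **Thickening the cover.** Embed the covered polyhedron $P$ semialgebraically in $\mathbb R^m\subset S^m$. We first find polynomials $g_i$ with the following properties: their zero sets in $S^m$ are regular and in general position, the sets $N_i=\{g_i\ge0\}$ lie in $\mathbb R^m$, and every inclusion $P_S\subset N_S$ is a homotopy equivalence.

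To do so, take semialgebraic $C^2$ functions $\varphi_i\ge0$ with zero sets $P_i$. For generic $a_i>0$ and small $t>0$, the levels $\varphi_i=ta_i$ are regular and in general position, by the semialgebraic Sard theorem. Also $\{\max_{i\in S}\varphi_i/a_i\le t\}$ deformation retracts onto $P_S$. Let $g_i$ be a $C^1$ approximation of $ta_i-\varphi_i$.

The cover $(N_i)$ of $\bigcup N_i$ then defines the same filtration as $(P_i)$.

**The set $V$.** For an integer $d\ge n+2$, let $V$ be the set of $(x,(s_i),(w_i))$ with $x\in S^m$, $s_i\in\mathbb R^d$ and $w_i\in\mathbb R^{d\times d}$ satisfying
$$\sum_i|s_i|^2=1,\qquad |s_i|^2w_i=s_is_i^{\mathsf T}w_i,\qquad |w_i|^2=g_i(x)|s_i|^2.$$
If $s_i=0$ then $w_i=0$. Otherwise $w_i=s_it_i^{\mathsf T}$, where $t_i=w_i^{\mathsf T}s_i/|s_i|^2$ satisfies $|t_i|^2=g_i(x)$.

Thus $V$ is compact, and $(x,s,w)\mapsto(x,(|s_i|^2)_i)$ maps it onto $\widehat N$. The fibres are products of one or more spheres $S^{d-1}$, which gives the assertion on local dimension. The preimage $V^{(p)}$ of $\widehat N_p$ is the algebraic subset where at most $p+1$ of the $s_i$ are nonzero. By Smale's Vietoris theorem [Sm], a surjection of compact polyhedra with $(d-2)$-connected polyhedral fibres is $(d-1)$-connected. This applies to each map $V^{(p)}\to\widehat N_p$. So (1) will follow from
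$$F_pH_k(V)=\operatorname{im}\big[H_k(V^{(p)})\to H_k(V)\big]\qquad(k<d-1).\tag{3.1}$$

**The weights.** The set $V^{(p)}\setminus V^{(p-1)}$ is the disjoint union, over $|S|=p+1$, of sets biregular to $V_S\times\Sigma_S^\circ$. Here
$$V_S=\{(x,(t_i)_{i\in S}):|t_i|^2=g_i(x)\}$$
is compact, and nonsingular by general position. Further, $\Sigma_S$ is the unit sphere of $(\mathbb R^d)^S$, and $\Sigma_S^\circ=\Sigma_S\setminus\bigcup_{T\subsetneq S}\Sigma_T$.

By (G1) and (G3), $E_{*,q}(\Sigma_S^\circ)$ is the homology of the complex having $\bigoplus H_q(\Sigma_T)$ in position $j$, the sum being over the nonempty $T\subset S$ with $|T|=|S|-j$. For $0<q<d-1$ this complex vanishes. For $q=0$ it is the cochain complex of a simplex, with homology $\mathbb Z_2$ in position $|S|-1$. By (G3) and (G4),
$$E_{j,q}\big(V^{(p)}\setminus V^{(p-1)}\big)=0\qquad\text{if }q<d-1\text{ and }j\ne p.$$
Filtering by the strata and by $\mathcal G$, we obtain for $k<d-1$
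$$H_k\big(\mathcal G_{p-k}C_*(V\setminus V^{(p)})\big)=0,\qquad H_k\big(C_*(V^{(p)})/\mathcal G_{p-k}C_*(V^{(p)})\big)=0.$$
These give the inclusions $\subset$ and $\supset$ in (3.1), respectively.

**The subset $M$.** Write $\zeta$ as a sum of classes in $H_n(\operatorname{int}N_i)$. By Thom's theorem [Th], these are represented by maps $f_i:M_i\to\operatorname{int}N_i$ from closed manifolds. By the Nash–Tognoli and Weierstrass theorems, we may take $M_i$ algebraic and $f_i$ regular.

The positive function $g_if_i$ is a sum of squares of regular functions, by the Positivstellensatz. Thus, for $d$ large, $f_i$ lifts to a regular map $M_i\to V_{\{i\}}\times\{\mathrm{pt}\}\subset V$. The image of a fundamental class under a regular map is an algebraic class [BCR, §11.3], which proves (2). ∎

## 4. Realization of weight filtrations

We now remove the restriction on degrees and reach the exact dimension.

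**Theorem 4.1.** *Let $K$ be a finite connected CW complex of dimension $n$, let $F$ be an increasing filtration of the graded space $H_*(K)$, and let $\zeta\in H_n(K)$. The following are equivalent.*

1. *There are a compact real algebraic set $X$ of dimension $n$ and a homotopy equivalence $X\to K$ carrying the weight filtration to $F$ and $[X]$ to $\zeta$.*
2. *$F$ is a Mayer–Vietoris filtration and $0\neq\zeta\in F_0H_n(K)$.*

**Corollary 4.2.** *A finite connected complex $K$ is homotopy equivalent to a compact real algebraic set of dimension $n$ if and only if it is homotopy equivalent to a finite $n$-complex and $H_n(K;\mathbb Z_2)\ne0$. The algebraic set can be chosen with pure weight filtration.*

*Proof.* Necessity follows from triangulability and [BH]. For sufficiency, apply the theorem to the cover with one member. ∎

**Corollary 4.3.** *A finite simply connected complex $K$ is homotopy equivalent to a compact real algebraic set if and only if the torsion subgroup of its highest nonzero integral homology group is trivial or of even order.*

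*Proof.* Let $m$ be the degree of that group. The least dimension of a finite complex homotopy equivalent to $K$ is $m$ if the group is free, and $m+1$ otherwise. In the first case $H_m(K;\mathbb Z_2)\neq0$. In the second, $H_{m+1}(K;\mathbb Z_2)=\operatorname{Tor}(H_m(K;\mathbb Z),\mathbb Z_2)$. ∎

The rest of this section proves Theorem 4.1. The implication (1)⇒(2) follows from Proposition 3.2, since $[X]$ is nonzero and comes from a resolution.

Assume (2). The case $n=0$ is trivial. For $n=1$, take a wedge of $\dim F_0H_1(K)$ circles and identify $\dim(H_1(K)/F_0)$ pairs of points. This works because every isomorphism between the first mod 2 homology groups of two connected graphs is induced by a homotopy equivalence.

We assume $n\ge3$ until paragraph 4.6, which treats $n=2$.

### 4.1. An algebraic skeleton and its resolution

Take $V$ and $M$ from Proposition 3.3. For $k\le n$ and each $p$, choose finitely many cycles in $\mathcal G_{p-k}C_k(V)$ spanning $F_pH_k(V)$. Apply Lemma 2.2 to $V$, to $M$ and to the supports of these cycles, and let $B$ be the $n$-skeleton. It has local dimension $n$ everywhere.

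Apply the lemma again to $B$, to the same subsets and to the singular locus of $B$. We use this second cell structure from now on, and denote its $(n-1)$-skeleton by $Z$. Then $B\setminus Z$ is nonsingular, and the map $u:B\to K$ has the following properties.

* **(B1)** It is $n$-connected, and $u_*F_pH_k(B)\subset F_pH_k(K)$.
* **(B2)** Every class in $F_pH_k(K)$ is the image of a cycle in $\mathcal G_{p-k}C_k(B)$, supported in $Z$ if $k<n$.

Let $\Lambda=\mathbb Z[\pi_1K]$. A tilde denotes the pullback of the universal cover of $K$. Using mapping cylinders, put
$$C=H_n(\widetilde B,\widetilde Z;\mathbb Z),\qquad Q=H_n(\widetilde K,\widetilde Z;\mathbb Z).$$
The map $C\to Q$ is onto by (B1). The relative chain complex of $Z\to K$ is finite and free over $\Lambda$, has dimension at most $n$, and has no homology below degree $n$. So $Q$ is stably free, and $Q\otimes_\Lambda\mathbb Z_2=H_n(K,Z)$.

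Wedging a sphere $S^n$ onto $B$, mapped constantly to $V$, and adding its equator to $Z$, replaces $Q$ by $Q\oplus\Lambda$. It preserves the properties above. We may therefore assume that *$Q$ is free of rank $r>h:=\dim H_n(K)$.*

Let $\mu:Y_B\to B$ be the disjoint union of resolutions of the irreducible components. We take it to be an isomorphism over $B\setminus Z$, with $\mu^{-1}(Z)$ a simple normal crossing divisor. Let $Y_M\subset Y_B$ be the union of the resolutions of the $n$-dimensional components of $M$. The connected components of $\mu^{-1}(B\setminus Z)$ will be called *chambers*. Each maps homeomorphically onto an open $n$-cell. We can also arrange the following.

* **(B3)** For every chamber $e$ and every vertex $v$ of the corresponding cell, the closure of $e$ contains a nonempty open subset of a component of $\mu^{-1}(Z)$ that is contracted to $v$.

Indeed, the closure of $e$ contains a point over $v$, and $e$ contains an orthant at that point. It suffices to blow up the point.

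To control the weights in degree one, put $\Gamma=H_1(K)/F_0H_1(K)$, and let $B^\Gamma\to B$ be the associated finite cover. Since $H_1(Y_B)$ is pure, (B1) shows that $\mu$ lifts to $B^\Gamma$. Fix a lift. Its translates give a bijection between the chambers of $\Gamma\times Y_B$ and the $n$-cells of $B^\Gamma$. The ring $R=\mathbb Z_2[\Gamma]$ is commutative and local, and $C\otimes_\Lambda R$ is the space of mod 2 cellular $n$-chains of $B^\Gamma$.

### 4.2. Galleries

Choose a basis $\zeta_1=\zeta,\zeta_2,\dots,\zeta_h$ of $H_n(K)$ adapted to $F$, and let $p_i$ be the least integer with $\zeta_i\in F_{p_i}$. For $i\ge2$, represent $\zeta_i$ by a cycle $x_i\in\mathcal G_{p_i-n}C_n(B)$. Like every $n$-cycle of $B$, it is a sum of cells.

Let $Y^0$ be the disjoint union of $Y_M$ and of two copies of $Y_B$ for each $i\ge2$. In the first of the two copies indexed by $i$, give the colour $i$ to the chambers over $x_i$. Give the colour $1$ to all other chambers of $Y^0$.

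Let $\bar y_i\in C\otimes_\Lambda R$ be the image of the sum of the chambers of colour $i$. In $B$, these chains project to the cycles
$$y_1=[M]+x_2+\dots+x_h,\qquad y_i=x_i\quad(i\ge2).$$
Fix a partition of $\{1,\dots,r\}$ into nonempty sets $J_1,\dots,J_h$.

**Lemma 4.4.** *There are $c_1,\dots,c_r\in C$ whose images form a basis of $Q$ and such that $\sum_{j\in J_i}c_j$ reduces to $\bar y_i$ for every $i$.*

*Proof.* The $y_i$ give a basis of $H_n(K)$, which injects into $H_n(K,Z)$. Hence the images of the $\bar y_i$ in $Q\otimes R\cong R^r$ are independent modulo the maximal ideal.

As $R$ is local and $h<r$, products of elementary matrices act transitively on such $h$-tuples. Elementary matrices lift to $\Lambda$. So $Q$ has a basis $(b_j)$ for which $\sum_{j\in J_i}b_j$ and $\bar y_i$ have the same image in $Q\otimes R$.

Lift $b_j$ to $c_j\in C$. Since $C\to Q$ splits, its kernel maps onto the kernel of $C\otimes R\to Q\otimes R$. We can thus correct one $c_j$ in each $J_i$ to obtain the required equality. ∎

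A *gallery* is a finite sequence of oriented $n$-cells of $\widetilde B$, with a chosen common vertex for each pair of consecutive terms. Such a pair is called a *junction*. The sum of the terms is an element of $C$.

**Lemma 4.5.** *There are galleries with sums $c_1,\dots,c_r$ and an integer $\nu$ with the following property. Let $Y$ be obtained from $Y^0$ by adding, for each $i$, $2\nu$ copies of $\Gamma\times Y_B$ entirely of colour $i$. Then the chambers of colour $i$ are in bijection with the terms of the galleries indexed by $J_i$, in such a way that a chamber and its term lie over the same cell of $B^\Gamma$.*

*Proof.* The complex $\widetilde B$ is connected and is the union of its closed $n$-cells. By appending pairs of opposite terms, a gallery can therefore be prolonged to any cell without changing its sum. So $c_j$ is the sum of a gallery passing over every $n$-cell of $B^\Gamma$.

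Fix a cell of $B^\Gamma$ and a colour $i$. By Lemma 4.4, the number of terms over this cell in the galleries indexed by $J_i$ has the same parity as the number of chambers of $Y^0$ of colour $i$ over it. Inserting pairs of opposite terms, we make the difference equal to one number $2\nu\ge0$ for all cells and colours. ∎

We still write $\mu:Y\to B$, and put $D=\mu^{-1}(Z)$.

### 4.3. Merging the chambers

We now turn each gallery into a single contractible piece. The idea of contracting a hypersurface that is a spine of part of a manifold comes from Akbulut and King [AK2].

Consider a junction, with chambers $e,e'$ and vertex over $v\in B$. By (B3), choose points $a\in\bar e$ and $a'\in\bar e'$, each lying on just one component of $D$, this component being contracted to $v$. Take all these points distinct as the junction varies.

Let $Y_*$ be obtained from $Y$ by identifying each pair $a,a'$ to a point, which we call a node. Closed cells of $B$ are embedded balls, so $a$ and $a'$ both map to the image in $B^\Gamma$ of the vertex of the junction. Consequently
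$$\mu\text{ induces a map }Y_*\to B\text{ which lifts to }B^\Gamma.\tag{4.1}$$

In a chart at $a$ in which $D$ is a hyperplane, take a small closed round ball $O_a\subset e\cup\{a\}$ tangent to $D$ at $a$. Take $O_{a'}$ likewise. We perform three operations, at all junctions simultaneously.

**Connected sum.** Make a connected sum between the interiors of $O_a$ and $O_{a'}$, respecting the orientations that the gallery gives to $e$ and $e'$. The two balls are replaced by a cylinder $S^{n-1}\times[0,1]$, in which a generator $\alpha$ joins $a$ to $a'$. By Lemma 2.4, the new manifold is a nonsingular algebraic set containing $D$.

**Blowing up.** Blow up an interior point of $\alpha$. Call the resulting algebraic set $Y'$, the blown-up cylinder $T$, and the exceptional divisor $E$. We bend $\alpha$ at the centre, so that its two halves lift to disjoint arcs from $E$ to $a$ and $a'$.

**Moving the exceptional divisor.** Push two fingers of $E$ along these arcs until they touch $\partial T$. This gives a smooth hypersurface $A_T\subset T$, isotopic to $E$ in $Y'$, with $A_T\cap\partial T=\{a,a'\}$. Its two contacts with $D$ are nondegenerate, because the balls were round. The complement $T\setminus A_T$ is homeomorphic to the complement of $E$ and the two arcs, that is, to $(S^{n-1}\times[0,1])\setminus\alpha$. In particular it is contractible.

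Let $A$ be the union of the $A_T$, and put $D'=D\cup A$.

There is a map $Y\to Y$, radial in each chart, which collapses each $O_a$ to $a$. It is the identity on $D$ and outside the charts, and it maps $e\setminus\bigcup O_a$ homeomorphically onto $e$. Sending each $T$ to its node, we obtain a continuous map
$$\rho:Y'\to Y_*.$$

**Lemma 4.6.** *The manifold $Y'\setminus D'$ has one component $\Omega_j$ for each gallery, and $\Omega_j$ is contractible. For a suitable orientation and a suitable lift of $\mu\rho|_{\Omega_j}$ to $\widetilde B$, the image of the fundamental class of $\Omega_j$ relative to $\widetilde Z$ is $c_j$.*

*Proof.* Each piece $e\setminus\bigcup\operatorname{int}O_a$ is a manifold with boundary whose interior is homeomorphic to $e$, so it is contractible. The component $\Omega_j$ is a chain of such pieces alternating with pieces $T\setminus A_T$. They are glued along the contractible boundaries $\partial O_a\setminus\{a\}$. Hence $\Omega_j$ is contractible. The orientations of the chambers extend to it by construction.

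Choose the lift that sends the first piece to the first term of the gallery. The next $T$ is then sent to the chosen vertex. The next piece goes to the unique lift of its cell having this vertex, which is the second term, and so on. Each piece covers its term with degree one, and the rest of $\Omega_j$ maps into $\widetilde Z$. ∎

**Lemma 4.7.** *After a homeomorphism of $Y'$ fixing $D$, each $A_T$ is algebraic. The map $f=\mu\rho|_{D'}:D'\to Z$ is then regular.*

*Proof.* Being isotopic to $E$, the hypersurface $A_T$ is the transverse zero set of a smooth section of the algebraic line bundle of $E$. Approximate this section in the $C^\infty$ topology by a regular section [BCR, Chapter 12]. After a small regular correction, the two sections have the same 1-jets at $a$ and $a'$.

Take a tubular neighbourhood of $A_T$ whose fibres near $a,a'$ are perpendicular to $D$ in the charts. The new zero set is the graph of a small section of this neighbourhood. Since the contacts are nondegenerate, the displacement near $a,a'$ is a small fraction of the distance to $D$ along the fibre. Sliding along the fibres gives the homeomorphism. It can be taken to be the identity near $D\setminus A$, and we transport $\rho$ by it.

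The map $f$ equals $\mu$ on $D$ and is constant on each $A_T$. So it is regular outside the finite set $D\cap A$. At a point $a$ of this set, both $A_T$ and the only component of $D$ through $a$ are mapped to $v$. Thus $f$ is constant on a Zariski neighbourhood of $a$ in $D'$. ∎

By Lemma 2.3,
$$X:=Z\cup_fY'$$
is a compact algebraic set of dimension $n$. Let $\pi:Y'\to X$ be the natural map. The identity of $Z$ and the map $\mu\rho$ define a continuous map $\varphi:X\to B$. After a homotopy of $\rho$ relative to $D'$, we may assume that $\rho$ and $\varphi$ are semialgebraic.

### 4.4. The homotopy type

**Proposition 4.8.** *The map $u\varphi:X\to K$ is a homotopy equivalence, and it sends $[X]$ to $\zeta$.*

*Proof.* The components $\Omega_j$ of $X\setminus Z$ are contractible open manifolds of dimension at least two, so each has one end. By van Kampen's theorem, applied to a regular neighbourhood of $Z$ and the $\Omega_j$, the map $\pi_1Z\to\pi_1X$ is onto. Since $n\ge3$, the map $\pi_1Z\to\pi_1K$ is bijective. Hence so is $\pi_1X\to\pi_1K$.

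By Poincaré duality for the $\Omega_j$, the module $H_*(\widetilde X,\widetilde Z;\mathbb Z)$ is concentrated in degree $n$, where it is free over $\Lambda$ on their fundamental classes. By Lemmas 4.4 and 4.6, it maps isomorphically onto $H_*(\widetilde K,\widetilde Z;\mathbb Z)=Q$. The five lemma and Whitehead's theorem give the first assertion.

Finally, $\varphi_*[X]=\sum_iy_i=[M]$. ∎

### 4.5. The weight filtration

The map $\varphi$ need not be regular, so both inclusions in the next statement require proof.

**Proposition 4.9.** *We have $(u\varphi)_*F_pH_k(X)=F_pH_k(K)$ for $0\le p\le k\le n$.*

*Proof.* **The inclusion $\supset$.** For $k<n$ it follows from (B2), since $Z$ is an algebraic subset of $X$.

For $k=n$, the class $\zeta_1$ is the image of the pure class $[X]$. For $i\ge2$, consider the chain
$$\omega_i=\sum_{j\in J_i}[\overline{\Omega_j}]\in C_n(Y').$$
Both local sides of $A_T$ belong to the same $\Omega_j$. So $\partial\omega_i$ is supported in $D$, where it equals the boundary of the sum of the chambers of colour $i$.

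That sum consists of the pullback of $x_i$ to a copy of $Y_B$, together with fundamental cycles of whole copies. The pullback lies in $\mathcal G_{p_i-n}$ by (G2). Hence $\partial\omega_i\in\mathcal G_{p_i-n}C_{n-1}(D)$ by (G1), and $\pi_*\partial\omega_i=\partial x_i=0$. By Lemma 2.1, the cycle $\pi_*\omega_i$ defines a class in $F_{p_i}H_n(X)$. Its image is $\zeta_i$.

**The inclusion $\subset$.** Only $p<k$ needs attention. By (G2), a cycle in $\mathcal G_{p-k}C_k(X)$ can be written $z+\pi_*y$, where $z\in\mathcal G_{p-k}C_k(Z)$ and $y\in\mathcal G_{p-k}C_k(Y')$. The boundary $\partial y$ is supported in $D'$.

Suppose $k\ge2$. By (G2) for $D\sqcup A\to D'$, we have $\partial y=b+b'$ with $b\in\mathcal G_{p-k}C_{k-1}(D)$ and $b'$ supported in $A$. Since $\rho(A)$ is finite, $\rho_*b'=0$. The spaces $Y$ and $Y_*$ have the same chains in positive degrees. So $\rho_*y$ is a chain of $Y$ with boundary $b$.

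By Lemma 2.1, it differs by a boundary from some $y'\in\mathcal G_{p-k}C_k(Y)$. Therefore $\varphi_*(z+\pi_*y)$ is homologous to $z+\mu_*y'\in\mathcal G_{p-k}C_k(B)$, and we conclude by (B1).

Suppose $k=1$ and $p=0$. Then $z$ and $y$ are cycles, because $\mathcal G_{-1}C_0=0$. The class of $z$ maps into $F_0H_1(K)$ by (B1). The class of $y$ maps to zero in $\Gamma$ by (4.1), so it also maps into $F_0H_1(K)$. ∎

### 4.6. The case of surfaces

For $n=2$, the map $\pi_1Z\to\pi_1K$ is only surjective. This affects just the computation of $\pi_1X$ in Proposition 4.8. We recover it by making the earlier choices more carefully.

**The relators.** By Tietze transformations, after enough wedges as in paragraph 4.1, $K$ is homotopy equivalent under $Z$ to a complex obtained by attaching $2$-cells to $Z$ along loops $\ell_1,\dots,\ell_r$. These cells form a basis of $Q$. The elementary changes of basis in Lemma 4.4 are realized by sliding cells, so we may assume that this basis is $(b_j)$.

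By (B1), the $j$-th cell lifts to an element of $\pi_2(B,Z)$ with boundary $\ell_j$. Let $c_j$ be its Hurewicz image. The corrections in Lemma 4.4 lie in $\ker(C\to Q)\subset H_2(\widetilde B;\mathbb Z)=\pi_2B$, so they do not change $\ell_j$. The group $\pi_2(B,Z)$ is generated by conjugates of cells. We can thus write
$$\ell_j=\prod_l\gamma_l\,(\partial e_l)\,\gamma_l^{-1},\qquad c_j=\sum_le_l,\tag{4.2}$$
with oriented cells $e_l$ of $\widetilde B$ and edge paths $\gamma_l$ in $\widetilde Z$.

**The galleries.** The entrance and exit points of a term divide its oriented boundary into an upper path and the inverse of a lower path. Up to homotopy, $X$ is $Z$ with one disc for each gallery. This disc is attached along the product of the upper paths followed by the inverse of the product of the lower paths. We use two moves.

* Placing both points on one contracted segment, in the appropriate order, gives a term with upper path $\partial e$ and constant lower path.
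* To travel along an edge $\varepsilon$, choose a cell with boundary $\varepsilon'\varepsilon^{-1}$. Use it once with upper path $\varepsilon'$ and lower path $\varepsilon$. Then use it with the opposite orientation, upper path $\varepsilon'^{-1}\varepsilon$ and constant lower path. The two terms cancel in $C$, and both products of paths are homotopic to $\varepsilon$.

Spelling out (4.2) with these moves gives a gallery with sum $c_j$, upper path $\ell_j$ and null-homotopic lower path. The additional terms required in Lemma 4.5 are obtained by travelling to a cell $e$, inserting $(\partial e)(\partial e)^{-1}$ and travelling back.

Hence $\pi_1X=\pi_1Z/\langle\!\langle\ell_1,\dots,\ell_r\rangle\!\rangle=\pi_1K$. The other arguments are unchanged, and Theorem 4.1 is proved. ∎

**Remark 4.10.** The construction prescribes the weight filtration, that is, the limit of the weight spectral sequence. It does not prescribe the earlier pages or the virtual Betti numbers.

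## 5. Weight filtrations and cohomology operations

By Theorem 4.1, finding the constraints on real weight filtrations is a question of homotopy theory. We answer it after suspension, exhibit an unstable obstruction, and end with Poincaré duality.

### 5.1. Steenrod squares

Call a filtration of homology *Steenrod stable* if the annihilators of its terms are submodules over the Steenrod algebra. For Steenrod operations on weight spectral sequences of complex varieties, see Chataur and Cirici [CC].

**Theorem 5.1.** *Let $K$ be a finite connected complex of dimension $n\ge1$, with a graded filtration $0=F_{-1}\subset F_0\subset\dots\subset F_\ell=\widetilde H_*(K)$. The following are equivalent.*

1. *$F$ is Steenrod stable and $F_0H_n(K)\ne0$.*
2. *For all large $s$, the suspension $\Sigma^sK$ is homotopy equivalent to a compact real algebraic set of dimension $n+s$ whose weight filtration on reduced homology is the suspension of $F$.*

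*Proof.* The terms of a Mayer–Vietoris filtration are images under continuous maps, so (2) implies (1). For the converse, by Theorem 4.1, it suffices to show that a Steenrod stable filtration on a finite spectrum becomes a Mayer–Vietoris filtration on all its high suspensions. We use induction on $\ell$, the case $\ell=0$ being trivial.

A basis of the annihilator of $F_0$ defines a stable map from $K$ to a product of Eilenberg–MacLane spectra. Since the annihilator is a submodule, the homology of the fibre has image exactly $F_0$. A finite subspectrum $Y$ of the fibre has the same image.

Form the cofibre sequence $D\to Y\to K$. Its boundary map $\partial:\widetilde H_*(K)\to\widetilde H_{*-1}(D)$ has kernel $F_0$. Put $F'_p=\partial F_{p+1}$ for $p<\ell-1$, and $F'_{\ell-1}=\widetilde H_*(D)$. This filtration is Steenrod stable and shorter.

After suspension, $K$ is the mapping cone $Y\cup(D\times[0,3])/(D\times3)$ of a PL map of connected polyhedra, and by induction $F'$ comes from a cover $(D_i)$. Cover $K$ by the sets
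$$Y\cup(D\times[0,1]),\qquad D_i\times[1,2],\qquad(D\times[2,3])/(D\times3).$$
Then $\widehat K_p$ is the homotopy colimit of
$$Y\leftarrow\widehat D_{p-1}\to\widehat D_p\leftarrow\widehat D_{p-1}\to\mathrm{pt}.$$
So a class coming from $\widehat K_p$ has its boundary in $F'_{p-1}$. Conversely, such a class comes from the mapping cone of $\widehat D_{p-1}\to Y$, and therefore from $\widehat K_p$. The filtration of the cover is thus $\partial^{-1}F'_{p-1}=F_p$. ∎

### 5.2. Massey products

Before suspension, the multiplicativity proved in [LP] is not sufficient, even together with the conditions of Theorem 5.1.

**Proposition 5.2.** *There is a finite $5$-complex $K$ with a filtration satisfying $F_1=H_*(K)$ and $F_0=H_0(K)\oplus H_5(K)$, with $H_5(K)\neq0$, which is compatible with cup products and Steenrod squares but is not the weight filtration of any compact real algebraic set homotopy equivalent to $K$.*

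*Proof.* Attach a $5$-cell to $S^2\vee S^2\vee S^2$ by the Whitehead product $[[\iota_1,\iota_2],\iota_3]$. All products of classes of positive degree vanish, as do all Steenrod squares of positive degree. So both compatibilities hold.

By [UM], the generator $w$ of $H^5(K)$ is a Massey product of three classes of degree $2$. Suppose that $F$ comes from a cover $(P_i)$. Since $F_0H_2=0$, these three classes vanish on each $P_i$. Then $w$ restricts to an element of $\langle0,0,0\rangle=\{0\}$ on each $P_i$, so $F_0H_5=0$. This is a contradiction, and we conclude by Proposition 3.2. ∎

### 5.3. Poincaré duality

Limoges and Priziac showed that Poincaré duality forces purity, and gave the pinched torus as a counterexample to the converse. Corollary 4.2 shows that purity places no additional restriction at all on the homotopy type. For duality itself we obtain the following.

**Corollary 5.3.** *Every finite connected Poincaré complex of formal dimension $n\ge3$ is homotopy equivalent to a compact real algebraic set of dimension $n$.*

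*Proof.* Such a complex is homotopy equivalent to a finite $n$-complex [W, §2], and its $n$-th mod 2 homology is $\mathbb Z_2$. Apply Corollary 4.2. ∎

The examples of Gitler and Stasheff [GS] therefore give compact real algebraic sets which satisfy Poincaré duality with arbitrary local coefficients and are not homotopy equivalent to any closed manifold.
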